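\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,bookmarks=false]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\V{\mathbb{V}}
\def\O{\mathcal{O}}
\def\M{\mathcal{M}}

\title{\bf A Short Proof that the Nash Conditional Independence Curve is Smooth and Irreducible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Portakal and Sendra--Arranz proved that the Spohn conditional independence variety of a generic binary $n$-player game, for a graph with one edge, is a smooth irreducible complete intersection curve in $(\P^1)^{n-2}\times\P^3$, and they found its degree and genus. We give a short proof of this theorem. All base points of the defining linear systems lie on the divisor $(\P^1)^n$ of product distributions. On this divisor the equations factor, and the factorization shows that the curve crosses it transversally. We also derive their two universality theorems from a single direct construction.
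\end{abstract}

\section{Introduction}

In a Nash equilibrium the players of a game randomize independently. In a dependency equilibrium, a notion due to Spohn \cite{Spohn}, they may follow any joint distribution, and each of them compares conditional expected payoffs. Portakal and Sturmfels \cite{PSt} interpolated between the two notions by requiring the joint distribution to lie in a graphical model whose vertices are the players. The resulting equilibria are the positive points of the \emph{Spohn conditional independence (CI) variety}. The first case beyond Nash equilibria is that of a graph with one edge and players with two strategies each. Here the variety $C_X$ of an $n$-player game $X$ is cut out by $n$ forms $F_1,\ldots,F_n$ on $(\P^1)^{n-2}\times\P^3$. Portakal and Sendra--Arranz \cite{PSA} showed that for generic $X$ it is a smooth irreducible curve, which they named the \emph{Nash CI curve}.

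The difficulty in their theorem is that $F_{n-1}$ and $F_n$ move in linear systems with base points, and the curve passes through some of these points. The proof in \cite{PSA} first obtains the dimension from a specially chosen game, and connectedness from the cohomology of a Koszul complex. It then determines the two base loci, which have three components each. A Jacobian computation along these components shows that two auxiliary surfaces are smooth, and a second one treats the five components of the intersection of the base loci. Later papers establish the dimension, and the smoothness of the set of totally mixed equilibria, for all graphs \cite{PSA2,BPSA}, as well as irreducibility for disjoint unions of cliques with at least one edge \cite[Theorem 4.4]{BPSA}. To our knowledge, the argument of \cite{PSA} has remained the only proof that the entire projective curve is smooth.

Our proof restricts the equations to the divisor $\Sigma=(\P^1)^n$ on which the last two players are independent as well. There are no base points outside $\Sigma$. On $\Sigma$, the equations are those of Nash equilibria, multiplied by a few linear factors. This factorization is used in \cite[Theorem 6]{PSt} to recover the Nash equilibria, and there the linear factors are discarded. We keep them, and observe that together with the Nash equations they define a divisor with normal crossings. This gives dimension and smoothness at once. We need no special game, no description of the base loci, no auxiliary surface and no Jacobian matrix.

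Section~\ref{sec:smooth} sets up the equations and carries out this argument. In Section~\ref{sec:genus} we deduce irreducibility from Bertini's connectedness theorem, and we compute the degree and the genus. Section~\ref{sec:univ} treats universality and uses only the equations of $C_X$. Altogether we prove the following two theorems, without relying on any result of \cite{PSA}.

\begin{maintheorem}[{cf.\ \cite[Theorem 17 and Section 3]{PSA}}]\label{thm:A}
Let $X$ be a generic game with $n\geq 2$ players and binary choices. Then $C_X$ is a smooth irreducible curve, and it is the complete intersection of the $n$ divisors $\V(F_i)$ in $(\P^1)^{n-2}\times\P^3$. Its degree in $\P^{2^n-1}$ is $d_n$ and its genus is $1+\frac12\big((n-3)d_n+e_n\big)$, where
\begin{align*}
d_n&=\frac16\sum_{k=0}^{n-2}(-1)^{n-k}\binom{n-2}{k}(k+1)!\,(k+3)(k+8),\\
e_n&=\frac12\sum_{k=0}^{n-2}(-1)^{n-k}\binom{n-2}{k}k!\,(k^2+7k+8).
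\end{align*}
\end{maintheorem}

For an arbitrary game, let $W_X$ be the affine open subset of $C_X$ on which the coordinate $p_{2\cdots2}$ of $\P^{2^n-1}$ is nonzero.

\begin{maintheorem}[{\cite[Theorem 23 and Corollary 21]{PSA}}]\label{thm:B}
Let $S\subseteq\R^m$ be the real algebraic variety defined by $g_1,\ldots,g_r\in\R[x_1,\ldots,x_m]$.
\begin{enumerate}
\item[(1)] Suppose that $r<m$. Let $\delta_i$ be the largest exponent of $x_i$ in $g_1,\ldots,g_r$, and put $\delta=\delta_1+\cdots+\delta_m$. Then some binary game with $\delta+m+1$ players has $W_X\simeq S$. More precisely, the coordinate ring of $W_X$ is isomorphic to $\R[x_1,\ldots,x_m]/\langle g_1,\ldots,g_r\rangle$.
\item[(2)] For any $r$, some binary game has $W_X\simeq S\times\R$.
\end{enumerate}
\end{maintheorem}

\section{The Nash CI curve meets the product distributions}\label{sec:smooth}

\subsection{Equations of the Spohn CI variety}

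A game $X$ with $n\geq2$ players and binary choices consists of real payoff tables $X^{(1)},\ldots,X^{(n)}$ of format $2\times\cdots\times2$. A joint distribution is a tensor $p$ of the same format, viewed as a point of $\P^{2^n-1}$. Let $M_i$ be the $2\times 2$ matrix whose $k$th row is
\[
\Big(\ \sum_{j:\,j_i=k}p_j\ ,\ \sum_{j:\,j_i=k}X^{(i)}_jp_j\ \Big).
\]
For positive $p$, the equation $\det M_i=0$ says that both strategies of player $i$ have the same conditional expected payoff.

We take the graph whose only edge joins players $n-1$ and $n$. Its model is $\M=(\P^1)^{n-2}\times\P^3$, embedded by
\[
p_{j_1\cdots j_n}=\sigma^{(1)}_{j_1}\cdots\sigma^{(n-2)}_{j_{n-2}}\,\tau_{j_{n-1}j_n}.
\]
A subscript $+$ denotes summation over that index. For $J\in\{1,2\}^{n-2}$ we write $\sigma_J=\sigma^{(1)}_{j_1}\cdots\sigma^{(n-2)}_{j_{n-2}}$, and we set
\[
A_{kl}=\sum_JX^{(n-1)}_{Jkl}\sigma_J,\qquad B_{kl}=\sum_JX^{(n)}_{Jkl}\sigma_J .
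\]
As the game varies, these are arbitrary multilinear forms in $\sigma^{(1)},\ldots,\sigma^{(n-2)}$. Up to factors of the form $\sigma^{(l)}_1$, $\sigma^{(l)}_2$, $\sigma^{(l)}_+$ and $\tau_{++}$, the restriction of $\det M_i$ to $\M$ is
\begin{equation}\label{eq:Fi}
F_i=\sum_{j_1,\ldots,\widehat{j_i},\ldots,j_n}\big(X^{(i)}_{j_1\cdots2\cdots j_n}-X^{(i)}_{j_1\cdots1\cdots j_n}\big)\,\tau_{j_{n-1}j_n}\prod_{l\leq n-2,\ l\neq i}\sigma^{(l)}_{j_l}
\end{equation}
for $i\leq n-2$, and for the last two players it is
\begin{equation}\label{eq:Fn}
\begin{aligned}
F_{n-1}&=\tau_{1+}(A_{21}\tau_{21}+A_{22}\tau_{22})-\tau_{2+}(A_{11}\tau_{11}+A_{12}\tau_{12}),\\
F_{n}&=\tau_{+1}(B_{12}\tau_{12}+B_{22}\tau_{22})-\tau_{+2}(B_{11}\tau_{11}+B_{21}\tau_{21}).
\end{aligned}
\end{equation}
As in \cite{PSA}, we put $C_X=\V(F_1,\ldots,F_n)\subseteq\M$, and we regard it as a scheme (see also Remark~\ref{rem:saturation}). For $i\leq n-2$, the form $F_i$ is an arbitrary form of multi-degree $(1,\ldots,0,\ldots,1)$, with the zero in position $i$. The forms $F_{n-1}$ and $F_n$ have multi-degree $(1,\ldots,1,2)$.

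Until Section~\ref{sec:univ} we work over $\mathbb{C}$ and allow complex payoffs. This is harmless, since a property of generic complex games holds for all real games outside a proper algebraic subset. We use the two classical Bertini theorems in the following form.

\begin{itemize}
\item[(B1)] \emph{Let $Z$ be a smooth quasi-projective variety. Let $\Lambda_1,\ldots,\Lambda_r$ be finite-dimensional spaces of sections of line bundles, each without base points on $Z$. For generic $(f_1,\ldots,f_r)\in\Lambda_1\times\cdots\times\Lambda_r$, the differentials $df_1,\ldots,df_r$ are linearly independent on $T_zZ$ at every common zero $z$ of the $f_i$.}

This is generic smoothness \cite[Corollary III.10.7]{Har} for the projection to $\Lambda_1\times\cdots\times\Lambda_r$ of the incidence variety, which is a vector bundle over $Z$.

\item[(B2)] \emph{Let $Y$ be an irreducible projective variety and $\varphi\colon Y\to\P^N$ a morphism. For every linear subspace $L\subseteq\P^N$ of codimension less than $\dim\varphi(Y)$, the set $\varphi^{-1}(L)$ is nonempty and connected.}

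See \cite[Theorem 3.3.3]{Laz} or \cite[\S2]{FL}.
\end{itemize}

\subsection{Smoothness of the Nash CI curve}

The form $F_i$ depends only on $X^{(i)}$, and it does so linearly. Let $\Lambda_i$ be the vector space of all forms $F_i$. A generic game then gives a generic element of $\Lambda_1\times\cdots\times\Lambda_n$. The central object of our proof is the divisor
\[
\Sigma=\V(\tau_{11}\tau_{22}-\tau_{12}\tau_{21})\subset\M .
\]

\begin{lemma}\label{lem:base}
The systems $\Lambda_1,\ldots,\Lambda_{n-2}$ have no base points on $\M$. The systems $\Lambda_{n-1}$ and $\Lambda_n$ have no base points on $\M\setminus\Sigma$.
\end{lemma}

\begin{proof}
The first $n-2$ systems are complete. In \eqref{eq:Fn}, take $A_{12}=A_{22}=B_{21}=B_{22}=\sigma_J$ and let the other four coefficients be zero. Then $F_{n-1}=F_n=\sigma_J(\tau_{11}\tau_{22}-\tau_{12}\tau_{21})$. At every point of $\M$ some $\sigma_J$ is nonzero.
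\end{proof}

We identify $\Sigma$ with $(\P^1)^n$ by writing $\tau_{kl}=\sigma^{(n-1)}_k\sigma^{(n)}_l$. Substituting this in \eqref{eq:Fi} and \eqref{eq:Fn} gives
\begin{equation}\label{eq:factor}
\begin{aligned}
F_i|_\Sigma&=G_i\qquad\text{for } i\leq n-2,\\
F_{n-1}|_\Sigma&=\sigma^{(n-1)}_1\,\sigma^{(n-1)}_2\,\sigma^{(n)}_+\;G_{n-1},\\
F_{n}|_\Sigma&=\sigma^{(n)}_1\,\sigma^{(n)}_2\,\sigma^{(n-1)}_+\;G_{n},
\end{aligned}
\end{equation}
where
\[
G_i=\sum_{j_1,\ldots,\widehat{j_i},\ldots,j_n}\big(X^{(i)}_{j_1\cdots2\cdots j_n}-X^{(i)}_{j_1\cdots1\cdots j_n}\big)\prod_{l\neq i}\sigma^{(l)}_{j_l}\qquad(1\leq i\leq n)
\]
are the usual equations of totally mixed Nash equilibria. Each $G_i$, including the last two, is an arbitrary form of multi-degree $(1,\ldots,0,\ldots,1)$ on $(\P^1)^n$. In particular, it moves in a system without base points.

\begin{lemma}\label{lem:nc}
Let $X$ be generic and let $z\in\Sigma$. Among the $4n$ forms
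\[
\sigma^{(i)}_1,\quad\sigma^{(i)}_2,\quad\sigma^{(i)}_+,\quad G_i\qquad(1\leq i\leq n),
\]
those that vanish at $z$ have linearly independent differentials on $T_z\Sigma$. In particular, at most $n$ of them vanish at $z$.
\end{lemma}

\begin{proof}
Call a subvariety of $\Sigma=(\P^1)^n$ a \emph{face} if it is obtained by fixing some of the coordinates, possibly none, at values in $\{[0:1],[1:0],[1:-1]\}$. The faces are smooth and finite in number. So for generic $X$, the conclusion of (B1) holds for every face and every subset of $\{G_1,\ldots,G_n\}$.

For each $i$, at most one of $\sigma^{(i)}_1,\sigma^{(i)}_2,\sigma^{(i)}_+$ vanishes at $z$. Hence the linear forms that vanish at $z$ define a face $Z$, and their differentials are independent with common kernel $T_zZ$. The $G_i$ that vanish at $z$ have independent differentials on this kernel, by the choice of $X$.
\end{proof}

\begin{proposition}\label{prop:smooth}
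For generic $X$, the differentials $dF_1,\ldots,dF_n$ are linearly independent at every point $z$ of $C_X$. Hence $C_X$ is smooth of dimension $1$ at each of its points.
\end{proposition}

\begin{proof}
For $z\notin\Sigma$, this is (B1) on $\M\setminus\Sigma$, which applies by Lemma~\ref{lem:base}.

Let $z\in\Sigma$. Each of the $n$ products in \eqref{eq:factor} has a factor that vanishes at $z$, and none of the $4n$ forms of Lemma~\ref{lem:nc} occurs twice in \eqref{eq:factor}. Since at most $n$ of these forms vanish at $z$, each product has exactly one vanishing factor. By the product rule, $d(F_i|_\Sigma)$ is a nonzero multiple of the differential of that factor. So, by Lemma~\ref{lem:nc}, the differentials $dF_1,\ldots,dF_n$ are independent already on the subspace $T_z\Sigma$ of $T_z\M$.

The last assertion follows because $\dim\M=n+1$.
\end{proof}

\begin{example}
The proof shows that $C_X$ is transversal to $\Sigma$. For $n=2$, the restrictions of $F_1$ and $F_2$ to the quadric surface $\Sigma\subset\P^3$ define two quadrilaterals, each with two sides in either ruling. They cross in eight distinct points, and these are the points where the quartic curve $C_X$ meets $\Sigma$. Five of them are the common base points of $\Lambda_1$ and $\Lambda_2$, and one is the solution of $G_1=G_2=0$.
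\end{example}

\section{Irreducibility, degree and genus of the Nash CI curve}\label{sec:genus}

In this section we complete the proof of Theorem~\ref{thm:A}. A smooth connected variety is irreducible, so irreducibility reduces to (B2).

\begin{proposition}\label{prop:irr}
For generic $X$, the scheme $C_X$ is nonempty and irreducible.
\end{proposition}

\begin{proof}
Put $Y_0=\M$ and $Y_i=\V(F_1,\ldots,F_i)$ for $1\leq i\leq n-2$. By Lemma~\ref{lem:base} and (B1), $Y_i$ is smooth of dimension $n+1-i$ at each of its points. We show by induction that it is nonempty and irreducible. The complete system $\Lambda_i$ defines the morphism that forgets the $i$th factor $\P^1$ and embeds the product of the others. Since $\dim Y_{i-1}\geq4$, the image of $Y_{i-1}$ has dimension at least $3$. Now $Y_i$ is the preimage in $Y_{i-1}$ of a hyperplane. By (B2) it is nonempty and connected, hence irreducible.

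Finally, embed the irreducible threefold $Y_{n-2}$ by the forms of multi-degree $(1,\ldots,1,2)$. Then $C_X$ is its intersection with two hyperplanes. So $C_X$ is nonempty and connected by (B2), and it is smooth by Proposition~\ref{prop:smooth}.
\end{proof}

For the numerical invariants we use the Chow ring and the adjunction formula, as in \cite[Lemma 7 and Remark 13]{PSA}. One expansion evaluates both of the intersection numbers that occur.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Propositions~\ref{prop:smooth} and~\ref{prop:irr}, only the degree and the genus remain. The Chow ring of $\M$ is
\[
\Z[x_1,\ldots,x_{n-2},t]/\langle x_1^2,\ldots,x_{n-2}^2,t^4\rangle ,
\]
and the hyperplane class is $h=x_1+\cdots+x_{n-2}+t$. The divisor $\V(F_i)$ has class $h-x_i$ for $i\leq n-2$ and class $h+t$ otherwise. Thus
\[
[C_X]=(h+t)^2\prod_{i=1}^{n-2}(h-x_i).
\]
The canonical class of $\M$ is $-2h-2t$, and the classes of the $n$ divisors add up to $(n-1)h+3t$. By adjunction, the genus $g$ satisfies
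\[
2g-2=\big((n-3)h+t\big)\cdot[C_X].
\]
It therefore suffices to show that $h\cdot[C_X]=d_n$ and $t\cdot[C_X]=e_n$.

In the expansion of $\prod_i(h-x_i)$ there are $\binom{n-2}{k}$ terms that consist of $(-1)^{n-k}h^k$ times a product of $n-2-k$ distinct $x_i$. Such a product is the class of a subvariety $(\P^1)^k\times\P^3$. By the multinomial theorem, the degree of $h^{k+3-j}t^j$ on this subvariety is $(k+3-j)!/(3-j)!$ for $0\leq j\leq3$. Hence the degrees of $h^{k+1}(h+t)^2$ and $t\,h^k(h+t)^2$ on it are, respectively,
\begin{align*}
\tfrac16(k+3)!+(k+2)!+(k+1)!&=\tfrac16(k+1)!\,(k+3)(k+8),\\
\tfrac12(k+2)!+2(k+1)!+k!&=\tfrac12\,k!\,(k^2+7k+8).
\end{align*}
Summing over $k$ gives $d_n$ and $e_n$.
\end{proof}

The first values are listed in Table~\ref{tab}. For $3\leq n\leq9$, the degrees and genera agree with \cite[Table 1]{PSA}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|cccccccc|}
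\hline
$n$&2&3&4&5&6&7&8&9\\
\hline
degree $d_n$&4&8&30&146&880&6276&51562&478670\\
$e_n$&4&4&14&56&296&1876&13906&117736\\
genus&1&3&23&175&1469&13491&135859&1494879\\
\hline
\end{tabular}
\caption{Values of the formulas in Theorem~\ref{thm:A}.}\label{tab}
\end{table}

\begin{remark}
In \cite[Corollary 11]{PSA} the genus is written in another way, namely through the Koszul identity $1-g=\sum_I(-1)^{|I|}\chi(\O_\M(-D_I))$. Here $I$ runs over the subsets of $\{1,\ldots,n\}$ and $D_I=\sum_{i\in I}\V(F_i)$. This identity holds because $C_X$ is a smooth connected complete intersection. If $I$ has $k\geq1$ elements, of which $c$ lie in $\{n-1,n\}$, the K\"unneth formula gives
\[
\chi(\O_\M(-D_I))=(-1)^{n+1}\binom{k+c-1}{3}(k-2)^{k-c}(k-1)^{n-2-k+c},
\]
with $0^0=1$. The powers in this expression are misprinted in the arXiv version of \cite[Lemma 8]{PSA}. For $n=4$ the printed ones would give genus $151$, whereas the ones above give the tabulated value $23$.
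\end{remark}

\begin{remark}\label{rem:saturation}
In \cite{PSt} the Spohn CI variety is defined by removing from $\M\cap\V(\det M_1,\ldots,\det M_n)$ the components that lie in a hyperplane $p_j=0$ or $p_{+\cdots+}=0$. For generic $X$ the result is $C_X$. Indeed, the two varieties agree outside these hyperplanes and $C_X$ is irreducible, so it is enough to find one point of $C_X$ outside them. The forms $G_1,\ldots,G_n$ have a common zero on $\Sigma$, since their intersection number is the number of derangements of $n$ objects, which is positive. This zero lies on $C_X$ by \eqref{eq:factor}, and it avoids the hyperplanes by Lemma~\ref{lem:nc}.
\end{remark}

\section{Universality}\label{sec:univ}

We now return to real games and drop the genericity assumption. On $W_X$ we normalize $\sigma^{(i)}_2=\tau_{22}=1$, and we write $s_i=\sigma^{(i)}_1$ and $u=\tau_{11}$. A polynomial is called \emph{multi-affine} if it has degree at most one in each variable. The payoffs of the last two players in the next lemma are those used in \cite[Section 4.2]{PSA}.

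\begin{lemma}\label{lem:realize}
Let $f_1,\ldots,f_N\in\R[s_1,\ldots,s_N,u]$ be multi-affine polynomials such that $s_i$ does not occur in $f_i$. Then there is a binary game with $N+2$ players for which $W_X$ has coordinate ring $\R[s_1,\ldots,s_N,u]/\langle f_1,\ldots,f_N\rangle$.
\end{lemma}

\begin{proof}
For $i\leq N$, the form $F_i$ is an arbitrary form of its multi-degree, so we may take it to be the homogenization of $f_i$. Give the last two players payoff $1$ at $(2,\ldots,2)$ and payoff $0$ elsewhere. On our chart, the equations \eqref{eq:Fn} become $u+\tau_{12}=0$ and $u+\tau_{21}=0$. They eliminate $\tau_{12}$ and $\tau_{21}$.
\end{proof}

It remains to bring a given system into this shape. The idea of doing so with auxiliary players is due to Datta \cite{Datta}. In \cite{Datta,PSA} the auxiliary variables stand for powers of the $x_i$. We use copies of the $x_i$ instead, as in classical polarization, so that a cyclic shift distributes the equations among the players.

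\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) After appending zero polynomials we have $r=m-1$. Introduce new variables $y_1,\ldots,y_\delta$, and declare $\delta_i$ of them to be copies of $x_i$, for each $i$. Say that $y_l$ is a copy of $x_{c(l)}$. In every monomial of $g_j$, replace each power $x_i^k$ by the product of the first $k$ copies of $x_i$. This gives a multi-affine polynomial $\tilde g_j$ in the variables $y_l$ alone. The $m-1+\delta$ polynomials
\[
\tilde g_1,\ \ldots,\ \tilde g_{m-1},\qquad q_l=y_l-x_{c(l)}\quad(1\leq l\leq\delta)
\]
define a quotient of $\R[x,y]$ that is isomorphic to $\R[x]/\langle g_1,\ldots,g_r\rangle$ by $y_l\mapsto x_{c(l)}$.

We apply Lemma~\ref{lem:realize} with $N=m-1+\delta$, with $u=x_m$, and with the remaining variables as $s_1,\ldots,s_N$. For this we must match these variables with the polynomials, so that no variable occurs in its own polynomial. If $\delta\neq1$, match $x_j$ with $\tilde g_j$ and $y_l$ with $q_{l+1}$, where $q_{\delta+1}=q_1$. If $\delta=1$, then $m\geq2$, and after renumbering the $x_i$ we may assume that $q_1=y_1-x_m$. In this case match $x_1$ with $q_1$, match $x_j$ with $\tilde g_j$ for $2\leq j\leq m-1$, and match $y_1$ with $g_1$. The polynomial $g_1$ is multi-affine here, and it may replace $\tilde g_1$ because the two agree modulo $q_1$. In both cases the game has $N+2=\delta+m+1$ players.

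(2) We may assume $m\geq1$. The real algebraic variety $S\times\R\subseteq\R^{m+1}$ is defined by the single polynomial $g_1^2+\cdots+g_r^2$, so (1) applies.
\end{proof}

\begin{example}
For the circle $x_1^2+x_2^2=1$ we get a game with seven players. The variables $x_1,y_1,y_2,y_3,y_4$ of the first five players are matched, in this order, with
\[
y_1y_2+y_3y_4-1,\qquad y_2-x_1,\qquad y_3-x_2,\qquad y_4-x_2,\qquad y_1-x_1 .
\]
\end{example}

\begin{remark}
The isomorphism in (2) is a polynomial bijection, with polynomial inverse, between sets of real points. One can preserve the complex points too. By a theorem of Eisenbud and Evans \cite{EE}, every ideal of $\R[x_1,\ldots,x_m]$ has the same radical as an ideal with $m$ generators. Applying (1) to these $m$ polynomials, viewed in $m+1$ variables, gives a game for which $W_X$ and $\V(g_1,\ldots,g_r)\times\mathbb{A}^1$, with their reduced structures, are isomorphic over $\R$.
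\end{remark}

\end{document}
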